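\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\cN}{\mathcal N}
\newcommand{\bX}{\mathbb X}

\begin{document}

\title{\bf A Short Proof of Global Classical Solvability for the 1D
Full Navier-Stokes Equations with Large Data and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the one-dimensional Navier-Stokes equations for a
compressible, viscous and heat conducting fluid whose density may vanish.
We give a short, self-contained proof of the theorem of Wen and Zhu on the
existence and uniqueness of global classical solutions with large data.
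The kinetic energy serves as an integrating factor in the estimate of the
effective viscous flux (Lemma \ref{le:G}), so that no entropy-type
inequality or other preliminary space-time estimate of the temperature is
needed. A single stability estimate gives both uniqueness and the bounds on
time derivatives (Lemma \ref{le:stab}). The growth condition $q\ge2+2r$ on
the heat conductivity is relaxed to $q\ge r$. We also show that the velocity
is bounded in $H^3$ up to $t=0$ exactly when the data satisfy a boundary
compatibility condition, which the original statement omits.
\end{abstract}

\tableofcontents

\section{Introduction}

The motion of a viscous, compressible and heat conducting fluid in an
interval is governed, in Eulerian coordinates, by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
(\rho u)_t+(\rho u^2)_x+P_x=\mu u_{xx},\\
(\rho E)_t+(\rho uE)_x+(Pu)_x=(\mu uu_x)_x+(\kappa\theta_x)_x,
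\end{cases}
\end{equation}
where $0<x<1$ and $t>0$. The unknowns are the density $\rho\ge0$, the
velocity $u$ and the absolute temperature $\theta\ge0$. The viscosity is
$\mu$, the heat conductivity is $\kappa$, and $E=e+\frac12u^2$. The pressure
$P$ and the internal energy $e$ are linked by the thermodynamic relation
\begin{equation}\label{thermo}
P=\rho^2e_\rho+\theta P_\theta .
\end{equation}
We prescribe
\begin{equation}\label{IBC}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad
(u,\theta_x)|_{x=0,1}=0 .
\end{equation}

For densities bounded away from zero, global solutions with large data go
back to Kazhikhov and Shelukhin \cite{KS} for the perfect gas and to Kawohl
\cite{Ka} for real gases. When vacuum is allowed, Feireisl \cite{Fe} and
Bresch and Desjardins \cite{BD} constructed global weak solutions under
structural assumptions, and Cho and Kim \cite{CK} constructed local strong
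solutions under compatibility conditions.

The first global classical solutions of \eqref{NS}--\eqref{IBC} with large
data and vacuum were obtained by Wen and Zhu \cite{WZ1}, for
$e_\theta\sim1+\theta^r$ and $\kappa\sim1+\theta^q$ with $q\ge2+2r$. In
\cite{WZ2} they treated symmetric flows with $q>r$. Li \cite{Li} proved
global well-posedness in $H^2$ for the perfect gas with constant $\kappa$.
Recently Li, Lu and Shang \cite{LLS} studied a different problem with
vacuum, in which $\mu$ depends on $\theta$ and a high boundary temperature
is prescribed.

The proofs in \cite{WZ1,WZ2,Li} all bound the temperature in a space-time
norm before they estimate $u_x$ in $L^\infty_tL^2_x$. In \cite{WZ1,WZ2} this
is done with the multiplier $\theta^{-\alpha}$. In \cite{Li} it is done with
coupled $L^2$ estimates of $E$ and $u^2$ and a weighted interpolation
inequality. Our purpose is to prove the main theorem of \cite{WZ1} without
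this stage, and to replace the chain of higher order estimates by two short
arguments.

\medskip
\noindent{\bf Notations:}

(1) $I=[0,1]$ and $Q_T=I\times[0,T]$. The spaces $L^p$ and $H^m$ are taken
over $I$, and $\int$ without limits is an integral over $I$.

(2) $\|\cdot\|_p$ is the norm of $L^p$, and $\|\cdot\|=\|\cdot\|_2$.

(3) For a Banach space $Z$ we write $L^pZ$, $H^1Z$ and $CZ$ for
$L^p(a,b;Z)$, $H^1(a,b;Z)$ and $C([a,b];Z)$. The time interval is $[0,T]$
unless another one is indicated.

\medskip
We work under the following assumptions, where $C_0,\dots,C_5$ are positive
constants.

\smallskip
$(A_1)$: $\rho_0\ge0$, $\theta_0\ge0$ and $\int\rho_0>0$.

$(A_2)$: $\mu$ is a positive constant, $\kappa=\kappa(\theta)$,
$e=C_0Q(\theta)+e_c(\rho)$ and $P=\rho Q(\theta)+P_c(\rho)$. The relation
\eqref{thermo} holds at $\theta=0$.

$(A_3)$: $P_c\in C^2[0,\infty)$, $P_c\ge0$, $e_c\ge0$ and
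$\rho|e_c'|\le C_1e_c$.

$(A_4)$: $Q\in C^2[0,\infty)$, $Q\ge0$ and
$C_2(1+\theta^r)\le Q'\le C_3(1+\theta^r)$ for some $r\ge0$.

$(A_5)$: $\kappa\in C^2[0,\infty)$ and
$C_4(1+\theta^q)\le\kappa\le C_5(1+\theta^q)$ for some $q\ge r$.

\begin{Remark}\rm
(i) The assumptions of \cite{WZ1} imply $(A_1)$--$(A_5)$. There one has
$q\ge2+2r$, and \eqref{thermo} is imposed for all $\theta$.

(ii) At $\theta=0$, \eqref{thermo} reads
$\rho^2e_c'=\rho Q(0)+P_c\ge0$. So $e_c$ is nondecreasing and nonnegative,
and $e_c'$ is integrable near $0$. This forces
\begin{equation}\label{cold}
Q(0)=P_c(0)=P_c'(0)=0,\qquad P_c=\rho^2e_c'\le C_1\rho e_c .
\end{equation}
In particular $e_c'=P_c/\rho^2$ extends continuously to $\rho=0$, and
$P_c/\rho\in C^1[0,\infty)$. We take $e_c(0)=e_c(0^+)$. The alternative
$Q(0)>0$, listed in \cite{WZ1} as $\beta=1$, therefore never occurs.

(iii) If \eqref{thermo} holds for all $\theta$, then $Q=\theta Q'$ and $Q$
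is linear. We do not use this, so every $r\ge0$ is covered.
\end{Remark}

\noindent{\bf Main result:}

\begin{Theorem}\label{th:main}
Let $(A_1)$--$(A_5)$ hold. Suppose that $\rho_0\in H^2$,
$(\sqrt{\rho_0})_x\in L^\infty$, $u_0\in H^3\cap H_0^1$, $\theta_0\in H^3$,
$\theta_{0x}|_{x=0,1}=0$, and
\begin{equation}\label{comp}
\mu u_{0xx}-P(\rho_0,\theta_0)_x=\sqrt{\rho_0}\,g_1,\qquad
(\kappa(\theta_0)\theta_{0x})_x+\mu u_{0x}^2=\sqrt{\rho_0}\,g_2
\end{equation}
with $g_1,g_2\in L^2$. Then for every $T>0$ the problem \eqref{NS},
\eqref{IBC} has exactly one solution on $[0,T]$ such that
\begin{equation}\label{class}
\begin{gathered}
\rho\in CH^2,\quad \rho_t\in CH^1,\quad \sqrt\rho\in W^{1,\infty}(Q_T),\\
u\in CH^2\cap L^2H^3,\quad u_t\in L^2H_0^1,\quad
\sqrt\rho\,u_t\in L^\infty L^2,\\
\theta\in L^\infty H^3,\quad \theta_t\in L^2H^1,\quad
\sqrt\rho\,e_t\in L^\infty L^2,\quad \rho e_t\in L^\infty H^1 .
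\end{gathered}
\end{equation}
This solution satisfies
\begin{equation}\label{top}
u\in L^\infty H^3,\qquad \rho u_t\in L^\infty H^1
\end{equation}
if and only if
\begin{equation}\label{corner}
\mu u_{0xx}-P(\rho_0,\theta_0)_x=0\quad\text{at }x=0,1 .
\end{equation}
In all cases $\sqrt t\,u\in L^\infty H^3$ and
$\sqrt t\,\rho u_t\in L^\infty H^1$.
\end{Theorem}

\begin{Remark}\rm
(i) Theorem 1.1 of \cite{WZ1} (we refer to the arXiv version) also assumes
$(\sqrt{\rho_0}g_i)_x\in L^2$, which is automatic from \eqref{comp}. It
asserts \eqref{top} without listing \eqref{corner}, and in that form it
needs a correction. The data $\rho_0=\theta_0=1$, $u_0=x(1-x)$ satisfy all
its hypotheses but violate \eqref{corner}. The condition does appear in the
later paper \cite{WZ2}, as $\sqrt{\rho_0}g_1\in H_0^1$. Thus Theorem
\ref{th:main} gives each conclusion of \cite[Theorem 1.1]{WZ1} for all data
for which that conclusion is true.

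(ii) By interpolation, \eqref{class} and \eqref{top} give
$\rho\in C^1(Q_T)$ and $u,\theta\in C([0,T];C^2(I))$. By the equations,
$(\rho u)_t$ and $(\rho E)_t$ are then continuous, so the solution is
classical on $Q_T$. Without \eqref{corner} it is classical for $t>0$.

(iii) A second theorem in \cite{WZ1} gives $H^4$ regularity of $\rho$ and
$u$ under stronger hypotheses. That supplement is not treated here.
\end{Remark}

Three observations shorten the proof.

First, let $G=\mu u_x-P$ be the effective viscous flux. The natural joint
estimate of $G$ and the temperature has only one term that the dissipation
cannot absorb, namely $\|G\|^4$. Up to lower order terms, $\|G\|^2$ is the
rate of loss of kinetic energy, and the kinetic energy is bounded. An
integrating factor therefore removes this term.

Second, the total energy flux $\kappa\theta_x+uG$ obeys an energy identity
in which all time derivatives carry a factor of the density. This bounds
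$\theta$ and $\theta_x$ with no estimate of $u_{xt}$.

Third, the system is autonomous in Lagrangian coordinates. If a solution is
extended to $t<0$ by its initial value, the stability estimate that gives
uniqueness also compares the solution with its time translates. This bounds
the time derivatives. One weighted linear estimate for the same difference
quotients then gives both $H^3$ bounds.

The other ingredients are known. We use flow map coordinates and the $L^2$
estimate of $G$ as in \cite{Li}; for the role of $G$ see also Hoff
\cite{Ho}. The density bound is the argument of \cite{KS} in the form used
in \cite{WZ1}. The multiplier $\int_0^\theta\kappa$, and the use of the
weight $\rho^2$ together with $|\rho_x|\le C\sqrt\rho$, come from \cite{WZ1}
and Ding, Wen and Zhu \cite{DWZ}. Conditions \eqref{comp} are those of
\cite{CK}. We reprove everything that we need from these papers.

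In Section 2 we rewrite the system and prove local existence and stability.
In Section 3 we derive the global estimates for the initial density
$\rho_0+\delta$, let $\delta\to0$, and establish the regularity of the
limit.

\section{Preliminaries}

We may take $\mu=1$. Indeed, it suffices to use $\mu t$ as the time variable
and to divide $u$ by $\mu$, $P$ and $e$ by $\mu^2$, and $\kappa$ by $\mu^3$.
Put
\[
k=K(\theta)=\int_0^\theta\kappa(s)\,ds,\qquad W(k)=C_0Q(\theta),\qquad
R=1/C_0 .
\]
The map $K$ is a $C^3$ diffeomorphism of $[0,\infty)$, and
$W'=C_0Q'/\kappa$. By $(A_4)$, $(A_5)$ and \eqref{cold},
\begin{equation}\label{W}
W\in C^2[0,\infty),\qquad W(0)=0,\qquad W(\infty)=\infty,\qquad
\frac1{C(1+k)}\le W'(k)\le C .
\end{equation}
Write $\dot g=g_t+ug_x$, $P=R\rho W+P_c$ and $G=u_x-P$. Since
$P_c=\rho^2e_c'$, the system \eqref{NS} is equivalent to
\begin{equation}\label{Eul}
\dot\rho=-\rho u_x,\qquad \rho\dot u=G_x,\qquad
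\rho\dot W=k_{xx}+u_x(G+P_c).
\end{equation}

Let $x=X(y,t)$ be the flow of $u$, with $X(y,0)=y$. Put $J=X_y$ and
$v=u(X,t)$, and regard $k$ as a function of $(y,t)$. Then $\rho=\omega/J$,
where $\omega(y)$ is the initial density, and \eqref{Eul} becomes the case
$F=0$ of
\begin{equation}\label{Lag}
\begin{cases}
J_t=v_y+F_0,\\
\omega v_t=G_y+\sqrt\omega\,F_1,\\
\omega W(k)_t=(k_y/J)_y+f+\sqrt\omega\,F_2,
\end{cases}
\qquad
\begin{aligned}
G&=v_y/J-P,\\
f&=v_y\,(v_y-R\omega W(k))/J .
\end{aligned}
\end{equation}
The force $F=(F_0,F_1,F_2)$ is included for use in Corollary
\ref{cor:time}. Throughout, $\omega\in H^2$, $\omega\ge0$ and
$\int\omega>0$.

With $U=(v,k)$ and $F=0$, the last two equations read
\begin{equation}\label{AB}
\omega U_t=AU_{yy}+B,\qquad
A=\mathrm{diag}\Big(\frac1J,\frac1{JW'}\Big),\qquad
B=\Big(-\frac{J_yv_y}{J^2}-P_y,\ \frac{f-J_yk_y/J^2}{W'}\Big).
\end{equation}
Each component of $B$ is a sum of terms $b(\omega,J,k)\,\xi$, where
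$b\in C^1$ and
\begin{equation}\label{xi}
\xi\in\{\omega_y,\ J_y,\ v_y,\ k_y,\ J_yv_y,\ J_yk_y,\ v_y^2\}.
\end{equation}

Let $\bX$ be the space of all $U\in H^1L^2\cap L^2H^2$ with $v=k_y=0$ at
$y=0,1$. We use the standard facts
\begin{equation}\label{GN}
H^1L^2\cap L^2H^2\subset CH^1,\qquad
\|g\|_\infty^2\le\|g\|^2+2\|g\|\,\|g_y\| .
\end{equation}
A {\em strong solution} on a time interval is a solution of \eqref{Lag}
with $J\in H^1H^1$, $J>0$, $U\in\bX$ and $k\ge0$. Its {\em size} is
\[
\cN=\|1/J\|_{L^\infty L^\infty}+\|(J,U)\|_{L^\infty H^1}
+\|U\|_{L^2H^2}+\|\sqrt\omega\,U_t\|_{L^2L^2}.
\]

\begin{Lemma}\label{le:loc}
Let $\min\omega>0$ and $F=0$. Let $J_0\in H^1$ be positive and let
$U_0=(v_0,k_0)\in H_0^1\times H^1$ with $k_0\ge0$. Then there is a strong
solution with these data on an interval $[0,\tau]$. The time $\tau>0$
depends only on $\omega$ and on a bound for
$\|1/J_0\|_\infty+\|(J_0,U_0)\|_{H^1}$.
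\end{Lemma}

\pf Extend $W$ to a $C^2$ function on $\mathbb R$ with $W'>0$. For
$\tau\le1$, give $\bX$ the norm
$\|U_t\|_{L^2L^2}+\|U\|_{L^2H^2}+\|U\|_{L^\infty H^1}$ on $[0,\tau]$. Let
$A_0=A(J_0,k_0)$. Each component of $-\omega^{-1}A_0\partial_y^2$, with its
boundary condition, is a nonnegative self-adjoint operator in a weighted
$L^2$ space. By eigenfunction expansion, the problem
$\omega\widehat U_t-A_0\widehat U_{yy}=g$, $\widehat U(0)=U_0$ has a unique
solution in $\bX$, and
$\|\widehat U\|_\bX\le C(\|U_0\|_{H^1}+\|g\|_{L^2L^2})$ with $C$ independent
of $\tau$.

Given $U\in\bX$ with $U(0)=U_0$ and $\|U\|_\bX\le M$, put
$J=J_0+\int_0^tv_y$ and $g(U)=(A-A_0)U_{yy}+B$. By \eqref{GN} and H\"older's
inequality in time,
\[
\Big\|\int_0^tv_y\Big\|_{L^\infty H^1}+\|U-U(0)\|_{L^\infty L^\infty}
+\|U_y\|_{L^2L^\infty}\le C\tau^{1/4}\|U\|_\bX .
\]
This also applies to differences. In view of \eqref{xi}, for small $\tau$
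we get $J\ge\frac12\min J_0$ and
\[
\|g(U)\|_{L^2L^2}\le C_M\tau^{1/4},\qquad
\|g(U)-g(\widetilde U)\|_{L^2L^2}\le C_M\tau^{1/4}\|U-\widetilde U\|_\bX .
\]
So $U\mapsto\widehat U$ is a contraction of this set if $M$ is large and
then $\tau$ is small. Its fixed point solves \eqref{Lag}.

Finally, multiply the third equation by $\chi=\min\{W(k),0\}$. Since
$v_y^2\chi\le0$, we get
$\ddt\int\omega\chi^2\le2R\|v_y/J\|_\infty\int\omega\chi^2$. Hence $\chi=0$,
that is, $k\ge0$. \qed

The next lemma allows $\omega$ to vanish.

\begin{Lemma}\label{le:stab}
Let $(J_i,U_i)$, $i=1,2$, be strong solutions on an interval, with the same
initial value and with forces in $L^2L^2$. Let a bar denote the difference
of corresponding quantities. Then
\[
\|(\bar J,\sqrt\omega\,\bar U)\|_{L^\infty L^2}+\|\bar U\|_{L^2H^1}
\le C\|\bar F\|_{L^1L^2}.
\]
The constant $C$ depends only on upper bounds for the two sizes, the length
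of the interval, $\|\omega\|_\infty$ and $1/\int\omega$.
\end{Lemma}

\pf Put
\[
d=\|(\bar J,\sqrt\omega\,\bar U)\|,\qquad
m=1+\sum_{i=1,2}\big(\|U_{iy}\|_\infty+\|\sqrt\omega\,k_{it}\|\big).
\]
Then $\int m^2dt\le C$. Also
$\min|\bar k|\le Cd$, so $\|\bar k\|_\infty\le\|\bar k_y\|+Cd$.

Write $\overline W=b\bar k$ with $b=\int_0^1W'(k_2+s\bar k)\,ds$. The
functions $k_i$, $J_i^{\pm1}$ and $\|U_{iy}\|$ are bounded. Hence
$1/C\le b\le C$, $|b_t|\le C(|k_{1t}|+|k_{2t}|)$, and
\[
\|\bar G-\bar v_y/J_1\|+\|\overline{k_y/J}-\bar k_y/J_1\|
+\|\omega b_t\bar k\|_1\le Cmd,\qquad
\|\bar f\|_1\le C(\|\bar v_y\|+md).
\]
Subtract the two systems, multiply by $\bar J$, $\bar v$ and $\bar k$
respectively, and integrate. Since
$(b\bar k)_t\bar k=\frac12(b\bar k^2)_t+\frac12b_t\bar k^2$, we find
\begin{align*}
\frac12\ddt\int\bar J^2&\le d\|\bar v_y\|+d\|\bar F\|,\\
\frac12\ddt\int\omega\bar v^2+\int\frac{\bar v_y^2}{J_1}
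&\le Cmd\|\bar v_y\|+d\|\bar F\|,\\
\frac12\ddt\int\omega b\bar k^2+\int\frac{\bar k_y^2}{J_1}
&\le C(\|\bar v_y\|+md)(\|\bar k_y\|+d)+d\|\bar F\| .
\end{align*}
For a small fixed $\eta>0$, the quantity
$\mathcal D=\int(\bar J^2+\omega\bar v^2+\eta\omega b\bar k^2)$ is
comparable to $d^2$, and Young's inequality gives
\[
\mathcal D'+C^{-1}\|\bar U_y\|^2\le Cm^2\mathcal D+Cd\|\bar F\| .
\]
By Gronwall's inequality,
$\sup d^2+\|\bar U_y\|_{L^2L^2}^2\le C\|\bar F\|_{L^1L^2}\sup d$. Together
with $\|\bar v\|\le\|\bar v_y\|$ and the bound for $\|\bar k\|_\infty$, this
proves the lemma. \qed

\begin{cor}\label{cor:time}
Let $(J,U)$ be a strong solution on $[0,T]$ with $F=0$ and data $(1,U_0)$.
Suppose that $U_0\in H^2$ satisfies the boundary conditions and that
\begin{equation}\label{gamma}
(G_y,\ k_{yy}+f)|_{t=0}=\sqrt\omega\,\gamma\quad\text{for some }
\gamma=(\gamma_1,\gamma_2)\in L^2 .
\end{equation}
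Then
\[
\|\sqrt\omega\,U_t\|_{L^\infty L^2}+\|U_t\|_{L^2H^1}\le C,
\]
where $C$ depends only on upper bounds for $\cN$, $T$, $\|U_0\|_{H^2}$,
$\|\gamma\|$, $\|\omega\|_\infty$ and $1/\int\omega$.
\end{cor}

\pf Set $(J,U)=(1,U_0)$ for $-1\le t\le0$. The extended function is a
strong solution on $[-1,T]$ with force
$F=-\mathbf 1_{\{t<0\}}(v_{0y},\gamma_1,\gamma_2)$. For $0<h<1$, compare it
on $[-1,T-h]$ with its translate $(J,U)(\cdot,t+h)$. The two agree at
$t=-1$. Their forces differ only for $-h<t<0$, so
$\|\bar F\|_{L^1L^2}\le Ch$. Apply Lemma \ref{le:stab}, divide by $h$, and
let $h\to0$. \qed

\section{Proof of Theorem \ref{th:main}}

Let $U_0=(u_0,K(\theta_0))\in H^3$ and $\omega=\rho_0+\delta$, where
$0\le\delta<1$. In this section $c$, $c_1$ and $c_2$ denote constants that
depend on the data, the constitutive functions and $T$, but not on $\delta$.

We have $|P(\omega,\theta_0)_y-P(\rho_0,\theta_0)_y|\le c\delta$ and
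$\omega\ge\delta$. So \eqref{comp} implies \eqref{gamma} with
$|\gamma_i|\le|g_i|+c$. Thus Corollary \ref{cor:time} applies uniformly in
$\delta$. We first solve the problem for $\delta>0$.

\begin{Theorem}\label{th:delta}
For $0<\delta<1$, the system \eqref{Lag} with $F=0$ and data $(1,U_0)$ has a
strong solution on $[0,T]$, and
\begin{equation}\label{unif}
\cN+\|\sqrt\omega\,U_t\|_{L^\infty L^2}+\|U_t\|_{L^2H^1}\le c .
\end{equation}
\end{Theorem}

\noindent{\bf Proof of Theorem \ref{th:delta}:}

Consider a strong solution on $[0,T']$, where $T'\le T$. It suffices to
prove $\cN\le c$ with $c$ independent of $T'$. Then Lemma \ref{le:loc} can
be applied repeatedly with a fixed time step until $T$ is reached, and
Corollary \ref{cor:time} gives \eqref{unif}. The corollary also shows that
$U_t\in L^2(0,T';H^1)$, which justifies the computations below.

In Lemmas \ref{le:rho}--\ref{le:Psi} we use Eulerian notation. Thus $u=v$,
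$g_x=g_y/J$, $\dot g$ is the time derivative at fixed $y$, and $\dot g_x$
means $(\dot g)_x$. Integrals and norms are taken with respect to
$dx=J\,dy$, which has total mass $1$. The equations are \eqref{Eul}, and
\begin{equation}\label{rules}
\ddt\int g=\int(\dot g+u_xg),\qquad \ddt\int\rho g=\int\rho\dot g,\qquad
(g_x)^{\textstyle\cdot}+u_xg_x=\dot g_x .
\end{equation}
Put $\pi=P_c-\rho P_c'$, and let $\Psi=k_x+uG$ be the total energy flux. It
vanishes at the boundary. From \eqref{Eul} and \eqref{rules} we obtain
\begin{align}
\Psi_x&=\rho\dot E=\rho\dot W+\rho u\dot u-P_cu_x,\label{Psix}\\
\dot G+u_xG&=\dot u_x-R\rho\dot W-\pi u_x .\label{Gdot}
\end{align}

\begin{Lemma}\label{le:rho}
On $[0,T']$ we have $\int(\rho W+\rho u^2+P)\le c$, $\rho\le c$, and
\[
-c\le\log J\le c+\int_0^t\|P\|_\infty\,ds .
\]
\end{Lemma}

\pf By \eqref{Psix}, $\int\rho E$ is constant. With \eqref{cold} this gives
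the first bound. Let
\[
\phi(y,t)=\int_0^y\omega u_0\,dy'+\int_0^tG(y,s)\,ds .
\]
Then $\dot\phi=G$ and $\phi_x=\rho u$. Consequently
\[
\|\phi_x\|_1\le c,\qquad
\ddt\int\phi=\int(G+u_x\phi)=-\int(P+\rho u^2),
\]
and so $|\phi|\le c$. Now integrate
$(\log J)^{\textstyle\cdot}=u_x=\dot\phi+P$ in time, and use $P\ge0$ and
$\rho=\omega/J$. \qed

In particular $P_c$ and $\pi$ are bounded, and $P_c\le c\rho^2$. We put
\[
D=\|\sqrt\rho\,\dot u\|,\qquad N=1+D+\|k_x\| .
\]
The following lemma is the main step of the proof.

\begin{Lemma}\label{le:G}
We have $\displaystyle\sup_{[0,T']}\|G\|^2+\int_0^{T'}N^2\,dt\le c$.
\end{Lemma}

\pf Since $W(\min k)\int\rho_0\le\int\rho W\le c$, \eqref{W} gives
$\min k\le c$. Moreover $\int G=-\int P$ and $G_x=\rho\dot u$. Therefore
\begin{equation}\label{sup}
\|k\|_\infty\le c+\|k_x\|,\qquad \|G_x\|\le cD,\qquad \|G\|_\infty\le cN .
\end{equation}
The kinetic energy $V=\frac12\int\rho u^2$ satisfies $0\le V\le c$ and
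\[
V'=\int\rho u\dot u=-\int u_xG=-\|G\|^2-\int PG .
\]
The first equality gives $|V'|\le cD$, so the last one gives
$\|G\|^2\le cN$. Then \eqref{GN} improves the bound for $\|G\|_\infty$, and
we insert the improved bound in the same identity. The result is
\begin{equation}\label{kin}
\|G\|^2\le cN,\qquad \|G\|_\infty\le cN^{3/4},\qquad
\|G\|^2\le-V'+cN^{3/4}.
\end{equation}
Since $|u_x|\le|G|+P$, it follows that
\begin{equation}\label{S}
S:=\int|u_x|(1+|G|)\le\|G\|^2+cN^{3/4}\le cN .
\end{equation}

Multiply \eqref{Gdot} by $G$, substitute $\rho\dot W$ from \eqref{Eul}, and
integrate by parts:
\[
\frac12\ddt\|G\|^2+D^2
=R\int k_xG_x-\int u_xG\Big(R(G+P_c)+\pi+\frac G2\Big).
\]
The last integral is at most $c\|G\|_\infty S\le cN^{7/4}$ in absolute
value. Hence
\begin{equation}\label{G2}
\ddt\|G\|^2+D^2\le c_1\|k_x\|^2+cN^{7/4}.
\end{equation}
Next let $Z=\int\rho\int_0^ksW'(s)\,ds$. Then
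$0\le Z\le\|k\|_\infty\int\rho W\le cN$. Multiplying the temperature
equation by $k$ gives
\[
Z'+\|k_x\|^2=\int ku_x(G+P_c)\le c(1+\|k_x\|)S ,
\]
and so, by \eqref{S},
\begin{equation}\label{Z}
2Z'+\|k_x\|^2\le c\|G\|^4+cN^{3/2}.
\end{equation}

Put $Y=\|G\|^2+2(c_1+1)Z$. Then $Y\le cN$, and \eqref{G2} and \eqref{Z} give
\[
Y'+D^2+\|k_x\|^2\le c_2\|G\|^4+cN^{7/4}.
\]
By the last inequality in \eqref{kin},
\[
\|G\|^4\le Y\|G\|^2\le-YV'+cN^{7/4}.
\]
Young's inequality absorbs $N^{7/4}$, and we arrive at
\[
Y'+c_2V'Y+\tfrac12(D^2+\|k_x\|^2)\le c .
\]
Multiply by $e^{c_2V}$, which lies between $1$ and $c$, and integrate in
time. \qed

\begin{Lemma}\label{le:Psi}
We have
$\displaystyle\sup_{[0,T']}\big(\|J\|_\infty+\|k\|_\infty+\|k_x\|\big)
+\int_0^{T'}\big(\|\sqrt\rho\,\dot k\|^2+\|k_{xx}\|^2\big)dt\le c$.
\end{Lemma}

\pf By \eqref{W} and \eqref{sup}, $P\le c\rho(1+k)\le c\rho N$. Hence
$\|u_x\|_\infty\le cN$, and $J\le c$ by Lemmas \ref{le:rho} and \ref{le:G}.
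Also $\|u\|_\infty\le\|G\|_1+\|P\|_1\le c$.

Put $L=1+\|\Psi\|$ and $M^2=\int\rho W'\dot k^2$. Then
$\|k\|_\infty+\|k_x\|\le cL$, and \eqref{W} gives
\[
\|\sqrt\rho\,\dot W\|\le cM,\qquad \|\sqrt\rho\,\dot k\|\le cLM .
\]
From \eqref{rules}, \eqref{Gdot} and $\dot uG=\dot uu_x-P\dot u$ we get
\[
\dot\Psi+u_x\Psi=(\dot k+u\dot u)_x-P\dot u-Ru\rho\dot W-\pi uu_x .
\]
Multiply by $\Psi$, integrate by parts, and use \eqref{Psix}:
\begin{align*}
\frac12\ddt\|\Psi\|^2+M^2
={}&-\int\rho\dot Wu\dot u-\int(\rho u\dot u-P_cu_x)(\dot k+u\dot u)\\
&-\int\Psi\Big(P\dot u+Ru\rho\dot W+\pi uu_x+\frac12u_x\Psi\Big).
\end{align*}
The three integrals are bounded by $cMN$, $cN(LM+N)$ and $cL(N^2+M+NL)$
respectively. Therefore
\[
\ddt\|\Psi\|^2+M^2\le cN^2(1+\|\Psi\|^2).
\]
Lemma \ref{le:G} and Gronwall's inequality give $L\le c$ and
$\int_0^{T'}M^2dt\le c$. Finally, \eqref{Eul} shows that
$\|k_{xx}\|\le c(M+N)$. \qed

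We now return to the variable $y$. Since $J^{\pm1}\le c$, the measures $dx$
and $dy$ are comparable. The lemmas bound $G$ and $k_y/J$ in
$L^\infty L^2\cap L^2H^1$, and $\sqrt\omega\,U_t$ in $L^2L^2$.
Differentiating $J_t=J(G+P)$ in $y$ gives
\begin{equation}\label{Jy}
J_{yt}=(G+\pi)J_y+\sigma,\qquad
\sigma=JG_y+R(\omega W)_y+P_c'(\rho)\,\omega_y ,
\end{equation}
and hence
\begin{equation}\label{Jy2}
J_y(t)=\int_0^t\exp\Big(\int_s^t(G+\pi)\,ds'\Big)\sigma(s)\,ds .
\end{equation}
Here $G+\pi$ is bounded in $L^2L^\infty$ and $\sigma$ is bounded in
$L^2L^2$. So $J$, and then $P$, are bounded in $L^\infty H^1$. It follows
that $v_y=J(G+P)$ and $k_y=J\,(k_y/J)$ are bounded in
$L^\infty L^2\cap L^2H^1$. Thus $\cN\le c$, and Theorem \ref{th:delta} is
proved. \qed

\noindent{\bf Proof of Theorem \ref{th:main}:}

By \eqref{unif}, the solutions $(J^\delta,U^\delta)$ of Theorem
\ref{th:delta} are bounded in $H^1H^1\subset C^{1/2}(Q_T)$. Along a sequence
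$\delta\to0$ they converge uniformly to some $(J,U)$. Since $U^\delta$ is
bounded in $L^2H^2$, interpolation gives $U^\delta\to U$ in $L^2H^1$. Hence
$G^\delta$ and $k_y^\delta/J^\delta$ converge in $L^2(Q_T)$, and $f^\delta$
converges in $L^1(Q_T)$. The limit is therefore a strong solution with
$\omega=\rho_0$, $F=0$ and data $(1,U_0)$. It satisfies \eqref{unif} by
lower semicontinuity.

From now on $\omega=\rho_0$, so that $|\omega_y|\le c\sqrt\omega$. The next
two lemmas give the regularity of this solution.

\begin{Lemma}\label{le:H2}
We have $U\in L^\infty H^2$, $J\in H^1H^2$ and $v\in L^2H^3\cap CH^2$.
\end{Lemma}

\pf By \eqref{unif}, $G_y=\omega v_t\in L^\infty L^2\cap L^2H^1$. So
$v_y=J(G+P)\in L^\infty H^1$ and $f$ is bounded. Then
$(k_y/J)_y=\omega W'k_t-f\in L^\infty L^2$, and $k\in L^\infty H^2$.

Now $G+\pi$ and $\sigma$ belong to $L^2H^1$. Since $H^1$ is a Banach
algebra, \eqref{Jy2} and \eqref{Jy} give $J_y\in H^1H^1$. Finally
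$v_y=J_t\in L^2H^2$ and $v_y\in H^1L^2$, so $v\in CH^2$ by \eqref{GN}. \qed

\begin{Lemma}\label{le:H3}
We have $\omega k_t,\ \sqrt t\,\omega v_t\in L^\infty H^1$ and
$k,\ \sqrt t\,v\in L^\infty H^3$. If \eqref{corner} holds, the factors
$\sqrt t$ can be dropped.
\end{Lemma}

\pf Extend $(J,U)$ by $(1,U_0)$ to $-1\le t\le0$, as before. Then
\[
\omega U_t=AU_{yy}+B-\mathbf 1_{\{t<0\}}\Gamma,\qquad
\Gamma=(AU_{yy}+B)|_{t=0}\in H^1 ,
\]
and $|\Gamma|\le c\sqrt\omega\,|\gamma|$ by \eqref{gamma}. Condition
\eqref{corner} says that $\Gamma_1=0$ at $y=0,1$.

Let $\Delta_hg=(g(t+h)-g(t))/h$ for $0<h<1$, and work on $[-1,T-h]$. Let
$w$ be the $i$th component of $\Delta_hU$. Then $w\in H^1H^1\cap L^\infty
H^2$, $w=0$ for $t\le-h$, and
\[
\omega w_t=aw_{yy}+\zeta+h^{-1}\mathbf 1_{(-h,0)}(t)\,\Gamma_i ,
\]
where $a=A_{ii}(t+h)\in[1/c,c]$ and $\zeta$ is the $i$th component of
$(\Delta_hA)U_{yy}+\Delta_hB$. We know that $(J,U)\in H^1H^1\cap L^\infty
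H^2$ and that $J_y$, $U_y$ and $\omega_y$ are bounded. So $\Delta_hA$ is
bounded in $L^2L^\infty$, and $\Delta_hB$ is bounded in $L^2L^2$ by
\eqref{xi}. Hence, uniformly in $h$,
\begin{equation}\label{zeta}
\|w_y\|_{L^2L^2}+\|\zeta\|_{L^2L^2}\le c .
\end{equation}

At the boundary either $w_t$ or $w_y$ vanishes. Therefore
\[
\frac12\ddt\|\omega w_y\|^2
=-\int(\omega w_{yy}+2\omega_yw_y)\,\omega w_t .
\]
Insert the equation for $\omega w_t$. Since $|\omega_y|\le c\sqrt\omega$,
the good term $-\int a\omega w_{yy}^2$ and Young's inequality give
\begin{equation}\label{weighted}
\frac12\ddt\|\omega w_y\|^2\le c(\|w_y\|^2+\|\zeta\|^2)
-h^{-1}\mathbf 1_{(-h,0)}(t)\int(\omega w_{yy}+2\omega_yw_y)\Gamma_i .
\end{equation}
For $t>0$ the last term is absent. Multiplying by $t$, integrating and using
\eqref{zeta}, we get $t\|\omega w_y\|^2\le c$.

Suppose now that $i=2$, or that $i=1$ and \eqref{corner} holds. Then
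$w_y\Gamma_i=0$ at the boundary, and $|\omega_y\Gamma_i|\le
c\,\omega|\gamma|$. So
\[
-\int(\omega w_{yy}+2\omega_yw_y)\Gamma_i
=\int w_y(\omega\Gamma_{iy}-\omega_y\Gamma_i)\le c\|\omega w_y\| .
\]
Integrating \eqref{weighted} from $t=-h$ gives
$\sup_t\|\omega w_y\|^2\le c+c\sup_t\|\omega w_y\|$, and thus
$\|\omega w_y\|\le c$.

Let $h\to0$. Since $|\omega_yU_t|\le c\sqrt\omega\,|U_t|$, we obtain the
assertions on $\omega U_t$. Those on $U$ follow from
$U_{yy}=A^{-1}(\omega U_t-B)$, because $A^{-1},B\in L^\infty H^1$ by Lemma
\ref{le:H2}. \qed

\noindent{\it Existence.} Put $X(y,t)=\int_0^yJ\,dy'$. Then $X_t=v$, and
$(y,t)\mapsto(X,t)$ is a $C^1$ diffeomorphism of $Q_T$. Transport
$\rho=\rho_0/J$, $u=v$ and $\theta=K^{-1}(k)$ to the variable $x=X(y,t)$.
These functions satisfy \eqref{Eul} and \eqref{IBC}, and hence \eqref{NS}.

We have $\partial_x=J^{-1}\partial_y$ with $J^{\pm1}\in CH^2$. Composition
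with $X(\cdot,t)^{-1}$ is uniformly bounded on $L^2$, and it is strongly
continuous in $t$ because continuous functions are dense. So the change of
variables preserves $L^pH^m$ and $CH^m$ for $m\le3$.

Lemma \ref{le:H2} now gives $\rho,u\in CH^2$, $u\in L^2H^3$ and
$\rho_t=-(\rho u)_x\in CH^1$. The function
$\sqrt\rho=\sqrt{\rho_0}\,J^{-1/2}$ is Lipschitz, since $J_y$ and $J_t$ are
bounded. The statements on $\theta$, $u_t$ and $\theta_t$ follow from
\eqref{unif}, Lemma \ref{le:H3}, $K^{-1}\in C^3$ and the Eulerian formula
$g_t=\dot g-ug_x$. For $e_t$ we also use
\[
e_t=W'(k)k_t+e_c'(\rho)\rho_t ,
\]
where $e_c'$ is continuous and $\rho e_c'=P_c/\rho$ is $C^1$ on
$[0,\infty)$. This proves \eqref{class}. In the same way Lemma \ref{le:H3}
gives the bounds with the factor $\sqrt t$, and it gives \eqref{top} under
\eqref{corner}.

\medskip
\noindent{\it Uniqueness.} For any solution in the class \eqref{class}, $u$
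is Lipschitz in $x$. Its flow $X$ satisfies
\[
J=X_y=\exp\int_0^tu_x(X,s)\,ds\in H^1H^1,\qquad \rho(X,t)\,J=\rho_0 .
\]
So $(J,u(X,t),K(\theta(X,t)))$ is a strong solution of \eqref{Lag} with
$\omega=\rho_0$, $F=0$ and data $(1,U_0)$. By Lemma \ref{le:stab} this
triple is unique, and it determines $X$ and $(\rho,u,\theta)$.

\medskip
\noindent{\it Necessity of \eqref{corner}.} If \eqref{top} holds,
interpolation with \eqref{class} shows that $u_{xx}-P_x$ is continuous on
$Q_T$. For almost every $t$ it equals $\rho(u_t+uu_x)$, which vanishes at
$x=0,1$. Letting $t\to0$ gives \eqref{corner}. This finishes the proof of
Theorem \ref{th:main}. \qed

\end{document}
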